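\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\car}{car}
\newcommand{\eps}{\varepsilon}

\title{The upper bound theorem for flag homology 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every $n$, no flag homology $7$-manifold on $n$ vertices has more $i$-faces than the balanced join of four cycles on $n$ vertices. Equality for a single $1\le i\le 7$ forces the manifold to be that join. The coefficient field is arbitrary.
\end{abstract}

\section{Introduction}

A simplicial complex is \emph{flag} if its faces are the cliques of its graph. The classical upper bound theorem is far from sharp for flag spheres, and the expected extremal objects are joins of cycles. For $n\ge 4m$, let $J_m(n)$ be the join of $m$ cycles whose lengths add up to $n$ and differ by at most one. Write $f_i$ for the number of $i$-dimensional faces. For spheres, the following conjecture comes from the work of Nevo and Petersen \cite{NP} and of Lutz and Nevo \cite{LN}; for manifolds see \cite{AH,Zs}.

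\begin{conjecture}\label{conj}
Let $m\ge2$ and let $\Delta$ be a flag homology $(2m-1)$-manifold with $n$ vertices. Then $f_i(\Delta)\le f_i(J_m(n))$ for $1\le i\le 2m-1$, and equality for some such $i$ implies $\Delta\cong J_m(n)$.
\end{conjecture}

Adamaszek and Hladk\'y \cite{AH} proved this for integral homology manifolds when $n$ is sufficiently large in terms of $m$. Their proof uses the removal lemma and gives an enormous threshold. Without a restriction on $n$, the conjecture was proved by Zheng in dimension $3$ \cite{Z3} and in dimension $5$ \cite{Z5}. The proof in dimension $5$ applies Gal's bound for flag $4$-spheres \cite{G} to the vertex links. To continue in this way one would need the corresponding bound for flag $6$-spheres, which is still conjectural. The recent work \cite{SV} on Gal's conjecture concerns lower bounds and is not used here.

We prove Conjecture \ref{conj} in dimension $7$ for all $n$; see Theorem \ref{main}. No upper bound theorem for the links is needed. Instead we follow the second moment approach to clique counts that goes back to Moon and Moser \cite{MM}. The classical inequalities are not tight for joins of cycles, so we prove versions that are. They come from Alexander duality, from ranks of boundary maps, and from local $h$-vectors, applied to flag spheres as by Athanasiadis \cite{A}. From \cite{Z5} we take the idea of sorting vertices by their neighbors in a fixed facet. We do not settle Conjecture \ref{conj} for $m\ge5$.

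Section 2 collects notation and the results we quote. Section 3 contains the proof.

\section{Preliminaries}

All homology is taken over a fixed field. A pure $(d-1)$-dimensional complex is a \emph{homology manifold} if the link of each nonempty face $\tau$ has the homology of a $(d-1-|\tau|)$-sphere. It is a \emph{homology sphere} if this also holds for $\tau=\emptyset$. We write $\lk(\tau,\Gamma)$ and $\st(\tau,\Gamma)$ for the link and the closed star, and omit $\Gamma$ when it is clear. In a flag complex both are induced subcomplexes. We put $\phi_j(\Gamma)=f_{j-1}(\Gamma)$, the number of faces with $j$ vertices, and
\[
f(\Gamma)=\sum_{j\ge0}\phi_j(\Gamma)t^j,\qquad s=t(1+t),\qquad w=1+2t .
\]
Note that $w^2=1+4s$, that $s'=w$, and that $f(\Gamma)'=\sum_v f(\lk v)$.

Call a polynomial $P(t)$ \emph{$r$-symmetric} if $\deg P\le r$ and $P(-1-t)=(-1)^rP(t)$. It then has a unique expansion
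\[
P=w^{\,r\bmod 2}\sum_{0\le i\le r/2}P[i]\,s^i ,
\]
and we call $P$ \emph{positive} if all $P[i]\ge0$. The Dehn--Sommerville relations say that $f(\Gamma)$ is $r$-symmetric when $\Gamma$ is a homology $(r-1)$-sphere.

We use Alexander duality in the following form. If $\Gamma_1,\Gamma_2$ are the subcomplexes of a homology $q$-sphere induced on complementary vertex sets, then $\tilde H_i(\Gamma_1)\cong\tilde H^{q-1-i}(\Gamma_2)$. For a nonempty face $\tau$ of a flag complex $\Gamma$, let $I(\tau)=I(\tau,\Gamma)$ be the subcomplex induced on the vertices outside $\st\tau$.

\begin{lemma}\label{acyclic}
Let $\tau$ be a nonempty face of a flag complex $\Gamma$. If $\Gamma$ is a homology sphere, then $I(\tau)$ is acyclic. If $\Gamma$ is a homology $7$-manifold, then $\tilde H_i(I(\tau))\cong\tilde H_i(\Gamma)$ for $i\le5$.
\end{lemma}

\begin{proof}
The first claim follows from Alexander duality, since $\st\tau$ is an induced cone. For the second, let $\Gamma_0$ consist of the faces not containing $\tau$. The pair $(\Gamma,\Gamma_0)$ has homology only in degree $7$. Filter the chain complex of $(\Gamma_0,I(\tau))$ by the number of vertices that a face has in $\st\tau$. The quotients are sums of shifted augmented chain complexes of $I(\tau\setminus\rho,\lk\rho)$, where $\emptyset\ne\rho\in\st\tau$ and $\tau\not\subseteq\rho$. These are acyclic by the first claim.
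\end{proof}

Let $\sigma$ be a facet of a flag homology manifold $\Gamma$. The \emph{carrier} $\car(q)$ of a vertex $q\notin\sigma$ is the set of vertices of $\sigma$ not adjacent to $q$. It is nonempty by flagness. Each singleton in $\sigma$ is the carrier of exactly one vertex, since each ridge lies in two facets. In particular $\Gamma$ has at least $2|\sigma|$ vertices. The carrier of a face disjoint from $\sigma$ is the union of the carriers of its vertices.

For any face $\tau$, and for $F\subseteq\sigma$, define
\[
\Lambda(\Gamma,\tau)=\sum_{\rho\subseteq\tau}(-w)^{|\rho|}f(\lk(\rho,\Gamma)),
\qquad
\Lambda_F=\Lambda(\lk(\sigma\setminus F),F).
\]
M\"obius inversion gives
\begin{equation}\label{mobius}
f(\lk(\sigma\setminus F))=\sum_{G\subseteq F}w^{|F\setminus G|}\Lambda_G .
\end{equation}
The left side equals $\sum_\tau t^{|\tau|}(1+t)^{|F\setminus\car\tau|}$, summed over the faces $\tau$ disjoint from $\sigma$ with $\car\tau\subseteq F$. As $1+t-w=-t$, it follows that
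\begin{equation}\label{facesum}
\Lambda_F=\sum_\tau t^{|\tau|}(-t)^{|F\setminus\car\tau|},
\end{equation}
summed over the same faces.

\begin{lemma}\label{local}
Let $\Gamma$ be a flag homology $(r-1)$-sphere.
\begin{enumerate}
\item For a facet $\sigma$ we have $\Lambda(\Gamma,\sigma)=\sum_{i=0}^r\ell_i\,t^i(1+t)^{r-i}$ with $\ell_i=\ell_{r-i}\ge0$.
\item For every face $\tau$, the polynomial $\Lambda(\Gamma,\tau)$ is $r$-symmetric and positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is known. Athanasiadis \cite{A} shows that $\Gamma$ is a vertex-induced homology subdivision of the boundary of the cross-polytope. Over the facet opposite to $\sigma$, this subdivision is the complex of faces disjoint from $\sigma$, with the carrier map above. By \eqref{facesum}, $(\ell_i)$ is its local $h$-vector. Local $h$-vectors of such subdivisions are symmetric and nonnegative, by Stanley \cite{S} and, for homology subdivisions, by \cite{A}.

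For part 2, put
\[
p_j=(1+t)^j+t^j=2^{1-j}\sum_l\binom j{2l}w^{j-2l}.
\]
This polynomial is $j$-symmetric and positive. By part 1, $\Lambda(\Gamma,\sigma)$ is a nonnegative combination of the $s^ip_{r-2i}$, so it is positive. For a general $\tau$, choose a facet $\sigma\supseteq\tau$. Then \eqref{mobius} gives $\Lambda(\Gamma,\tau)=\sum_{\tau\subseteq G\subseteq\sigma}w^{|\sigma\setminus G|}\Lambda_G$, and each term is positive.
\end{proof}

We quote two more results.

\begin{theorem}[Tur\'an; Zykov \cite{Zy}]\label{zykov}
Among $K_5$-free graphs on a given number of vertices, the balanced complete $4$-partite graph has the most cliques of each size. It is the only one with the most edges.
\end{theorem}

\begin{theorem}[Murai \cite{M}]\label{murai}
A connected homology $(d-1)$-manifold with $d\ge4$ and first Betti number $\beta_1$ satisfies $f_1-df_0+\binom{d+1}2\ge\binom{d+1}2\beta_1$.
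\end{theorem}

Finally, if the cycles of $J_4(n)$ have lengths $k_1,\dots,k_4$, then
\[
f(J_4(n))=\prod_{j=1}^4(1+k_js)=:\sum_{i=0}^4T_is^i .
\]
With $k=n/4\ge4$, checking the four residues of $n$ modulo $4$ gives
\begin{equation}\label{T}
T_2\ge6k^2-\tfrac12,\qquad 4k^3\ge T_3\ge4k^3-k,\qquad T_4\ge k^4-\tfrac12k^2 .
\end{equation}

\section{Proof of the main theorem}

Until Theorem \ref{main}, $\Delta$ is a connected flag homology $7$-manifold with $n=4k$ vertices and Betti numbers $\beta_i$. Here $k\ge4$ need not be an integer. For each vertex $v$ write
\[
f(\lk v)=w\,(1+a_vs+b_vs^2+c_vs^3).
\]
Summing over $v$ and integrating gives $f(\Delta)=1+ns+z_2s^2+z_3s^3+z_4s^4$, where
\begin{equation}\label{means}
\sum_va_v=2z_2,\qquad\sum_vb_v=3z_3,\qquad\sum_vc_v=4z_4 .
\end{equation}
The complex $\Delta$ has $z_4$ facets, and $2c_v$ of them contain $v$. Our aim is to show that $z_i\le T_i$. For this we estimate the four quantities
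\begin{align*}
D_1&=nz_2+3z_3-\sum_va_v^2, & D_2&=z_2z_3+3nz_4-\sum_vb_v^2,\\
D_3&=z_3z_4-\sum_vc_v^2, & D&=3nz_4-\sum_va_vc_v ,
\end{align*}
and then apply the Cauchy--Schwarz inequality.

The \emph{excess} of a facet $\sigma$ is
\[
\eps(\sigma)=\sum_{q\notin\sigma}\max\{|\car q|-2,\,0\}.
\]
It is the slack in Zheng's bound \cite[Lemma 3.4]{Z5} on the sum of the degrees in a facet.

\begin{lemma}\label{excess}
$D=\frac12\sum_\sigma\eps(\sigma)$, where the sum is over all facets.
\end{lemma}

\begin{proof}
Exactly eight carriers are singletons, so
\[
\sum_{v\in\sigma}f_0(\lk v)=56+\sum_{q\notin\sigma}(8-|\car q|)=6n+16-\eps(\sigma).
\]
Since $a_v=f_0(\lk v)-2$, we get $2\sum_va_vc_v=\sum_\sigma\sum_{v\in\sigma}a_v=\sum_\sigma(6n-\eps(\sigma))$.
\end{proof}

Next we express $D_1$ and $D_2$ through the complexes $I(\tau)$. For a complex $Y$ put
\[
r(Y)=\phi_2(Y)-\phi_1(Y)+1,\qquad \Phi(Y)=\phi_3(Y)-2\phi_2(Y)+3\phi_1(Y)-4 .
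\]
If $Y$ is connected, then $r(Y)\ge0$ is the cycle rank of its graph. For an edge $e$, let $C_e$ be the set of vertices outside $e$ that are adjacent to neither end of $e$. Thus $x\in C_e$ if and only if $e\in I(x)$.

\begin{lemma}\label{identities}
We have $D_1=\sum_vr(I(v))\ge0$ and
\[
D_2-D\ \ge\ \sum_e\bigl(\Phi(I(e))-|C_e|\bigr)+2D_1-\sum_v\phi_3(I(v)).
\]
\end{lemma}

\begin{proof}
Write $\phi_j=\phi_j(\Delta)$ and $\psi_j=\phi_j(\lk v)$. Comparing coefficients gives
\begin{gather*}
z_2=\phi_2-\phi_1,\qquad z_3=\phi_3-2\phi_2+2\phi_1,\\
a_v=\psi_1-2,\qquad b_v=\psi_2-3\psi_1+6,\qquad c_v=\psi_3-4\psi_2+10\psi_1-20 .
\end{gather*}
Since $\sum_v\psi_j=(j+1)\phi_{j+1}$, it follows that
\begin{align*}
D_1={}&\phi_1\phi_2-\phi_1^2-\sum_v\psi_1^2+3\phi_3+2\phi_2+2\phi_1,\\
D_2-D={}&\phi_2\phi_3-2\phi_2^2-\phi_1\phi_3+4\phi_1\phi_2-2\phi_1^2\\
&+\sum_v(\psi_1\psi_3-\psi_2^2+2\psi_1\psi_2+\psi_1^2)-8\phi_4-12\phi_3-8\phi_2+4\phi_1 .
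\end{align*}

Let $V_j^i$ be the sum of $\phi_j(I(\alpha,\lk\rho))$ over all faces $\rho$ with $|\rho|=i$ and all vertices $\alpha$ of $\lk\rho$. Define $W_j^i$ in the same way, with $\alpha$ ranging over the edges of $\lk\rho$. Then
\[
V_0^i=(i+1)\phi_{i+1},\qquad W_0^i=\tbinom{i+2}2\phi_{i+2},\qquad W_1^i=V_2^i+(i+1)V_1^{i+1}.
\]
The last identity separates the vertices adjacent to neither end of $\alpha$ from those adjacent to exactly one end.

Given faces $\alpha\not\subseteq\tau$, let $\rho$ be the set of vertices of $\tau$ in $\st\alpha$. Then $\tau\setminus\rho\in I(\alpha\setminus\rho,\lk\rho)$. Counting all pairs $(\alpha,\tau)$ according to $\rho$ gives
\[
\phi_1\phi_j=j\phi_j+\sum_{i=0}^jV^i_{j-i},\qquad
\phi_2\phi_j=\tbinom j2\phi_j+\sum_{i=0}^j\bigl(W^i_{j-i}+iV^i_{j-i}\bigr).
\]
These formulas hold in every flag complex. Summing over the vertex links turns $V^i_j$, $W^i_j$, $\phi_j$ into $(i+1)V^{i+1}_j$, $(i+1)W^{i+1}_j$, $(j+1)\phi_{j+1}$. We obtain
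\begin{align*}
\phi_1^2&=V_1^0+2\phi_2+\phi_1,\\
\phi_1\phi_2&=V_2^0+V_1^1+3\phi_3+2\phi_2,\\
\phi_1\phi_3&=V_3^0+V_2^1+V_1^2+4\phi_4+3\phi_3,\\
\phi_2^2&=W_2^0+V_2^1+2V_1^2+V_1^1+6\phi_4+6\phi_3+\phi_2,\\
\phi_2\phi_3&=W_3^0+W_2^1+V_2^2+3V_1^3+V_2^1+2V_1^2+10\phi_5+12\phi_4+3\phi_3,\\
\textstyle\sum_v\psi_1^2&=V_1^1+6\phi_3+2\phi_2,\\
\textstyle\sum_v\psi_1\psi_2&=V_2^1+2V_1^2+12\phi_4+6\phi_3,\\
\textstyle\sum_v\psi_1\psi_3&=V_3^1+2V_2^2+3V_1^3+20\phi_5+12\phi_4,\\
\textstyle\sum_v\psi_2^2&=W_2^1+2V_2^2+6V_1^3+2V_1^2+30\phi_5+24\phi_4+3\phi_3 .
\end{align*}
Substitution yields $D_1=V_2^0-V_1^0+\phi_1=\sum_vr(I(v))$ and
\begin{align*}
D_2-D={}&(W_3^0-2W_2^0+3W_1^0-4\phi_2-V_2^0)+2D_1-V_3^0\\
&+V_3^1+(V_2^2-V_1^2+V_0^2).
\end{align*}
The first bracket is $\sum_e(\Phi(I(e))-|C_e|)$. By Lemma \ref{acyclic}, both $D_1$ and the last bracket are sums of cycle ranks of connected graphs, so they are nonnegative. Also $V_3^1\ge0$.
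\end{proof}

The next proposition is the key step.

\begin{proposition}\label{middle}
$D_2\ge D-\frac19k^2D_1-4\beta_1f_1(\Delta)$.
\end{proposition}

\begin{proof}
Write $B_i$ for the space of $i$-dimensional boundaries and $\tilde\beta_i$ for reduced Betti numbers. Every complex $Y$ satisfies
\begin{equation}\label{B1}
\dim B_1(Y)=r(Y)-\bigl(\tilde\beta_1(Y)-\tilde\beta_0(Y)+\tilde\beta_{-1}(Y)\bigr).
\end{equation}

Fix an edge $e$ and let $X=I(e)$. Choose tetrahedra whose boundaries form a basis of $B_2(X)$. For a vertex $x$ of $X$, restricting a $2$-chain to the triangles through $x$ maps $B_2(X)$ onto $B_1(\lk(x,X))$. This map kills the boundary of every tetrahedron not containing $x$. Hence
\begin{equation}\label{rank}
4\dim B_2(X)\ge\sum_{x\in X}\dim B_1(\lk(x,X)).
\end{equation}

The complex $\lk(x,X)$ is complementary to $\lk x\cap\st e$ in the $6$-sphere $\lk x$. If $x\notin C_e$, then $\lk x\cap\st e$ is a cone, so $\lk(x,X)$ is acyclic. If $x\in C_e$, then $\lk x\cap\st e=\lk x\cap\lk e$. The complement of this complex in the $5$-sphere $\lk e$ is $\lk(e,I(x))$. Alexander duality in both spheres gives
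\[
\tilde H_i(\lk(x,X))\cong\tilde H^{5-i}(\lk x\cap\lk e)\cong\tilde H_{i-1}(\lk(e,I(x))).
\]
So for $Y=\lk(x,X)$ the bracket in \eqref{B1} equals $\kappa(e,x)-1$, where $\kappa(e,x)\ge0$ is the number of components of $\lk(e,I(x))$. The right side of \eqref{rank} is therefore
\[
3\phi_3(X)-2\phi_2(X)+\phi_1(X)+\sum_{x\in C_e}(1-\kappa(e,x)).
\]
By Lemma \ref{acyclic}, $\dim B_2(X)=\phi_3(X)-r(X)+\beta_1-\beta_2$. Thus \eqref{rank} becomes
\begin{equation}\label{edge}
\Phi(I(e))-|C_e|\ge4(\beta_2-\beta_1)-\sum_{x\in C_e}\kappa(e,x).
\end{equation}

Now fix a vertex $x$ and let $Y=I(x)$. By Lemma \ref{acyclic}, the space of $2$-cocycles of $Y$ has dimension $r(Y)-\beta_1+\beta_2$. Choose a set $\mathcal T$ of that many triangles on which no nonzero cocycle vanishes identically. Let $e=uv$ be an edge of $Y$ and $K$ a component of $\lk(e,Y)$. The cochain that is $1$ on the oriented triangles $[u,v,p]$ with $p\in K$, and $0$ on all other triangles, is a cocycle. So one of these triangles is in $\mathcal T$. Each triangle serves at most three pairs $(e,K)$, and hence
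\begin{equation}\label{comp}
\sum_{e\in I(x)}\kappa(e,x)\le3\bigl(r(I(x))+\beta_2-\beta_1\bigr).
\end{equation}
Summing \eqref{edge} over $e$ and \eqref{comp} over $x$, and using $4f_1\ge3n$, we get
\[
\sum_e\bigl(\Phi(I(e))-|C_e|\bigr)\ge(4f_1-3n)(\beta_2-\beta_1)-3D_1\ge-4\beta_1f_1-3D_1 .
\]

Finally, the triangles of $Y$ through a fixed vertex have independent boundaries, so $3\phi_3(Y)\le\phi_1(Y)\,r(Y)$. As $\lk x$ has at least $14$ vertices, $\phi_1(Y)\le n-15$. Lemma \ref{identities} now gives
\[
D_2-D\ge-\frac{n-12}3D_1-4\beta_1f_1 .
\]
This finishes the proof, because $k^2/9-(n-12)/3=(k/3-2)^2\ge0$.
\end{proof}

We turn to $D_3$. For a facet $\sigma$ put $\delta(\sigma)=z_3-\frac12\sum_{v\in\sigma}c_v$, so that $D_3=\sum_\sigma\delta(\sigma)$.

\begin{lemma}\label{top}
Every facet satisfies $\delta(\sigma)\ge0$. If $1\le\eps(\sigma)\le4$, then $\delta(\sigma)\ge8$.
\end{lemma}

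\begin{proof}
Each $\Lambda_F$ is $|F|$-symmetric, and by Lemma \ref{local} it is positive for $F\ne\sigma$. By \eqref{mobius},
\[
f(\Delta)=\sum_{F\subseteq\sigma}w^{8-|F|}\Lambda_F,\qquad
\sum_{v\in\sigma}f(\lk v)=\sum_{F\subsetneq\sigma}(8-|F|)\,w^{7-|F|}\Lambda_F .
\]
Extract the coefficients of $s^3$ and of $ws^3$, respectively. With $j=\lfloor|F|/2\rfloor$ and $\Lambda_F[-1]=0$, the set $F$ contributes to $\delta(\sigma)$ the amount
\begin{equation}\label{contribution}
\begin{cases}
4^{4-j}\Lambda_F[j-1]&\text{if $|F|$ is even},\\
4^{4-j}\Lambda_F[j-1]+\frac12\,4^{3-j}\Lambda_F[j]&\text{if $|F|$ is odd}.
\end{cases}
\end{equation}
Only $F=\sigma$ can contribute a negative amount. Differentiating the definition of $\Lambda_\sigma$ gives
\[
\Lambda_\sigma'+2\sum_{v\in\sigma}\Lambda_{\sigma\setminus v}=\sum_x\Lambda(\lk x,\sigma_x),
\]
where $x$ ranges over all vertices and $\sigma_x$ is the set of neighbors of $x$ in $\sigma$. The right side is positive by Lemma \ref{local}, so $3\Lambda_\sigma[3]+2\sum_v\Lambda_{\sigma\setminus v}[2]\ge0$. The sets of sizes $7$ and $8$ therefore contribute together at least $\Lambda_\sigma[3]+4\sum_v\Lambda_{\sigma\setminus v}[2]\ge0$. Hence $\delta(\sigma)\ge0$.

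If $1\le\eps(\sigma)\le4$, then some vertex has a carrier $F$ with $3\le|F|\le6$. By \eqref{facesum}, the numbers $\ell_i$ of $\Lambda_F$ satisfy $\ell_0=0$ and $\ell_1\ge1$. So $\Lambda_F-sp_{|F|-2}$ is positive. The polynomials
\[
sp_1=ws,\qquad sp_2=s+2s^2,\qquad sp_3=w(s+s^2),\qquad sp_4=s+4s^2+2s^3
\]
give the values $8$, $16$, $18$, $16$ in \eqref{contribution}.
\end{proof}

The following lemma will absorb the term with $\beta_1$ in Proposition \ref{middle}.

\begin{lemma}\label{betti}
If $\beta_1>0$, then $\eps(\sigma)\ge16$ for every facet $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $\eps(\sigma)<16$. Then the set $Q$ of vertices with carrier of size at least $4$ has at most $7$ elements. The union $N=\bigcup_{v\in\sigma}\st v$ is contractible, since by flagness all intersections of these stars are stars. So every class in $H^1(\Delta)$ is represented by a cocycle $\omega$ vanishing on $N$. An edge disjoint from $Q$ lies in $N$, because its ends together have at most six non-neighbors in $\sigma$.

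For $q\in Q$, deleting $Q$ from the $6$-sphere $\lk q$ removes at most six vertices. By Alexander duality the rest is connected. Thus $\omega[q,x]$ is the same for all neighbors $x\notin Q$ of $q$. After subtracting a coboundary, $\omega$ vanishes on all edges not contained in $Q$. An edge contained in $Q$ has at least $12$ vertices in its link, so it lies in a triangle with a vertex outside $Q$. Hence $\omega=0$, and $\beta_1=0$.
\end{proof}

We now distinguish two cases, according to whether some facet has excess zero.

\begin{proposition}\label{zero}
If $\eps(\sigma)=0$ for some facet $\sigma$, then $z_i\le T_i$ for $i=2,3,4$. Equality for one of these $i$ implies $\Delta\cong J_4(n)$.
\end{proposition}

\begin{proof}
Exactly $n-16$ vertices have a carrier of size $2$, and none has a larger one. Let $H$ be the graph on these vertices whose edges are the edges of $\Delta$ with disjoint carriers at the two ends. It is $K_5$-free. Let $\gamma_i$ be its number of cliques of size $i$.

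Each term of \eqref{facesum} has degree at least $|F|/2$. Equality holds exactly when $\tau$ is a clique of $H$ with carrier $F$. Since $\Lambda_F$ is $|F|$-symmetric, it is zero for odd $|F|$. For even $|F|$ it is $s^{|F|/2}$ times the number of such cliques. By \eqref{mobius},
\[
f(\Delta)=\sum_{i=0}^4\gamma_i\,s^i(1+4s)^{4-i}.
\]
The polynomial $f(J_4(n))=\prod_j\bigl(1+4s+(k_j-4)s\bigr)$ has the same form, with $H$ replaced by the balanced complete $4$-partite graph. So $z_i\le T_i$ by Theorem \ref{zykov}.

The number $\gamma_2$ occurs with a positive coefficient in each of $z_2,z_3,z_4$. Thus any equality forces $H$ to be balanced complete $4$-partite. If all four parts are nonempty, then the vertices of each part share one carrier. Otherwise each part has at most one vertex. In both cases $\sigma$ splits into pairs $e_1,\dots,e_4$ such that the $j$th part consists of the vertices with carrier $e_j$. The induced cycles $\lk(\sigma\setminus e_j)$ then partition the vertices of $\Delta$, and their lengths differ by at most one. So the graph of $\Delta$ is a subgraph of that of $J_4(n)$, with the same number of edges. Both complexes are flag, so they are equal.
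\end{proof}

\begin{proposition}\label{positive}
If $\eps(\sigma)\ge1$ for every facet $\sigma$, then $z_i<T_i$ for $i=2,3,4$.
\end{proposition}

\begin{proof}
Normalize by writing
\[
z_2=6k^2x,\quad z_3=4k^3y,\quad z_4=k^4u,\quad D_1=k^3\eta,\quad D=\theta z_4,\quad D_3=gz_4 .
\]
Then $x,u>0$ and $\eta,g\ge0$. The averages of $\eps(\sigma)$ and $\delta(\sigma)$ over all facets are $2\theta$ and $g$. Define $A,B\ge0$ by $\sum_v(a_v-\bar a)^2=k^3A$ and $\sum_v(c_v-\bar c)^2=k^7uB$, where bars denote means. By \eqref{means},
\begin{align}
A+\eta&=24x+12y-36x^2,\label{A}\\
B+g/k^3&=4(y-u).\label{B}
\end{align}
Since $x^2\ge2x-1$, these imply
\begin{equation}\label{tangent}
x\le\frac{3+y}4-\frac{A+\eta}{48},\qquad u\le y .
\end{equation}
Proposition \ref{middle} and the inequality $\sum_vb_v^2\ge9z_3^2/n$ give
\begin{equation}\label{second}
36y^2\le24xy+12u+\frac\eta9-R,\qquad\text{where } R=\frac{\theta u}k-\frac{4\beta_1f_1}{k^5}.
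\end{equation}
Also $\sum_v(a_v-\bar a)(c_v-\bar c)=k^5u\,(12(1-x)-\theta/k)$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{cov}
\theta/k\le12(1-x)+\sqrt{AB/u}.
\end{equation}

\emph{Step 1: $z_2\ge T_2$ implies $z_3\ge T_3$.} If $z_2>T_2$, then $x>1$ by \eqref{T} and integrality. Then $y>1$ by \eqref{tangent}, so $z_3>T_3$. If $z_2=T_2$, then the integers $a_v$ have the same sum as in $J_4(n)$. In $J_4(n)$ they take at most two consecutive values, and $D_1=0$ there because each $I(v)$ is a path. Hence $nz_2+3z_3\ge\sum_va_v^2\ge nT_2+3T_3$.

Suppose from now on that the proposition fails. By Step 1 and \eqref{T},
\begin{equation}\label{contrary}
1-y\le\frac1{4k^2}\qquad\text{or}\qquad1-u\le\frac1{2k^2}.
\end{equation}
In either case $y\ge31/32$. Substituting \eqref{tangent} into \eqref{second} gives
\begin{equation}\label{combined}
30y^2-18y+y\Bigl(\frac A2+\frac\eta3\Bigr)+R\le12u .
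\end{equation}

\emph{Step 2: $R\ge0$.} This is clear if $\beta_1=0$. Otherwise $\theta\ge8$ by Lemma \ref{betti}. Since $f_1=z_2+n$, Theorem \ref{murai} gives $36\beta_1\le z_2-n$. So $4\beta_1f_1\le z_2^2/9=4k^4x^2$, and
\[
R\ge(8u-4x^2)/k\ge-x^2 .
\]
From $y\ge31/32$ and \eqref{tangent} we get $x^2\le1.1y^2$. Then \eqref{combined} gives $12u\ge30y^2-18y-x^2\ge10y^2\ge6x^2$. Thus $8u\ge4x^2$ and $R\ge0$.

\emph{Step 3: the contradiction.} By \eqref{combined} and \eqref{B} we have $y\le1$ and
\begin{equation}\label{deficit}
30(1-y)\ge\frac A2+\frac\eta3+3B+R+\frac{3g}{k^3}.
\end{equation}
Inequality \eqref{combined} also gives $1-u\le\frac72(1-y)$, so $u\ge0.94$ in both cases of \eqref{contrary}. By \eqref{deficit} we have $\eta\le3$. Then \eqref{second} and \eqref{tangent} show that $2/3\le x\le1$. Hence, by \eqref{A},
\[
36(1-x)\le48(1-x)-36(1-x)^2=12(1-y)+A+\eta .
\]
Since $\sqrt{AB/u}\le A/6+3B$, inequality \eqref{cov} yields
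\[
\frac\theta k\le4(1-y)+\frac A2+\frac\eta3+3B .
\]
Combining this with \eqref{deficit}, and then with \eqref{B}, we obtain
\begin{equation}\label{final}
34(1-y)\ge\frac\theta k+R+\frac{3g}{k^3},\qquad
34(1-u)\ge\frac\theta k+R+\frac{11.5\,g}{k^3}.
\end{equation}

If $\beta_1>0$, both right sides are at least $8/k\ge32/k^2$. If $\beta_1=0$, then $\theta/k+R\ge1.94\,\theta/k$. The right sides are then at least the averages over all facets of
\[
\frac{0.97\,\eps(\sigma)}k+\frac{3\,\delta(\sigma)}{k^3}
\qquad\text{and}\qquad
\frac{0.97\,\eps(\sigma)}k+\frac{11.5\,\delta(\sigma)}{k^3}.
\]
For $\eps(\sigma)\ge5$, both expressions are at least $4.85/k>19/k^2$. For $1\le\eps(\sigma)\le4$, Lemma \ref{top} and the AM--GM inequality bound them from below by
\[
\frac{2\sqrt{0.97\cdot24}}{k^2}>\frac9{k^2}
\qquad\text{and}\qquad
\frac{2\sqrt{0.97\cdot92}}{k^2}>\frac{18}{k^2}.
\]
So in all cases \eqref{final} gives $1-y>1/(4k^2)$ and $1-u>1/(2k^2)$. This contradicts \eqref{contrary}.
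\end{proof}

\begin{theorem}\label{main}
Let $\Delta$ be a flag homology $7$-manifold, over any field, with $n$ vertices. Then $f_i(\Delta)\le f_i(J_4(n))$ for all $1\le i\le7$. If equality holds for some such $i$, then $\Delta\cong J_4(n)$.
\end{theorem}

\begin{proof}
Put $z_1=T_1=n$. For $1\le i\le7$ we have
\[
f_i(\Delta)=\sum_{j=1}^4\binom j{i+1-j}z_j ,
\]
and the same formula with $T_j$ in place of $z_j$ gives $f_i(J_4(n))$. At least one $z_j$ with $j\ge2$ has a positive coefficient. For connected $\Delta$, the theorem thus follows from Propositions \ref{zero} and \ref{positive}.

If $\Delta$ is disconnected, then each $z_j$ is the sum of its values on the components. By the connected case, $z_j$ is at most the number of $j$-cliques in a disjoint union of at least two complete $4$-partite graphs with $n$ vertices in total. This union is a proper spanning subgraph of a complete $4$-partite graph with nonempty parts. The latter has strictly more $j$-cliques for $j=2,3,4$, and at most $T_j$ of them by Theorem \ref{zykov}. So all the inequalities are strict.
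\end{proof}

\end{document}
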